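# Global asymptotics to all orders for Apéry polynomials and related binomial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuschel found the leading asymptotic term of the Apéry polynomials at each fixed point $z\ne0$. We prove expansions to all orders with uniform error terms. Together they cover the whole complex plane, including the axis of zeros and the transitions at $0$ and $\infty$. We also locate all $n$ zeros by one formula, with an error $O(1/n)$ in units of the local spacing. The results hold for a class of polynomials whose coefficients are products of real powers of gamma functions. This class contains $\sum_k\prod_{j=0}^d\binom{n+jk}{k}^{r_j}z^k$ for all real $r_0\ge2$ and $r_1,\dots,r_d\ge0$. We deduce that these polynomials have only simple negative zeros for large $n$, although this can fail for small $n$.

## 1. Introduction

The Apéry polynomials
$$B_n(z)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2z^k$$
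belong to the family
$$\sum_{k=0}^n\binom nk^{r_0}\binom{n+k}k^{r_1}\cdots\binom{n+dk}k^{r_d}z^k.\tag{1.1}$$

**Known results.** The best previous results known to me are these.

- McIntosh [7] obtained complete expansions of (1.1) at $z=1$, for integer exponents.
- Neuschel [8, Theorems 4.1–4.3] found the leading term of $B_n(z)$ for fixed $z\notin(-\infty,0]$, the leading oscillatory term for fixed $z<0$, and the weak limit of the zero distribution. The errors are $o(1)$, with no rate or uniformity. Abel, Gawronski and Neuschel [1] treated $\sum_k\binom nk^rz^k$ for integer $r$.
- Martínez-Finkelshtein, Morales and Perales [6] and Jalowy, Kabluchko and Marynych [4] found weak limits of zero distributions for large classes of hypergeometric or real-rooted polynomials.
- Kabluchko and Marynych [5] proved that, for real $\gamma\ge2$, the polynomial $\sum_k\binom nk^\gamma z^k$ has only simple negative zeros. They proved the same for its scaling limit, the Le Roy function $\mathcal L_\gamma(\zeta)=\sum_k\zeta^k/k!^\gamma$.

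**New results.**

1. Theorem 1 is a complete expansion, uniform in $\arg z$ up to and including the negative axis. For $B_n$ it holds whenever $n^4|z|$ and $n^2/|z|$ are large.
2. Theorem 2 gives complete expansions in the two remaining regions, which overlap the first.
3. Theorem 3 locates each zero individually and counts zeros with the optimal error $O(1)$.
4. The theorems apply to (1.1) for all real $r_0\ge2$ and $r_j\ge0$, and to a wider class. Real-rootedness is a conclusion and not a hypothesis.

Items 1–3 are, to my knowledge, new already for $B_n$. No novelty is claimed in the classical cases that reduce to Jacobi polynomials.

The proof uses a one-dimensional integral in place of Neuschel's triple integral. Combining Lindelöf's residue summation with the saddle point method is classical for entire functions; see [2, 3]. Here a minimum principle (Lemma 7) supplies the contours for the whole class, and compactifying the parameter range gives uniformity up to $0$ and $\infty$.

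## 2. Results

Throughout, $n$ is large. The constants $C,c>0$ and all implied constants depend only on the family and on the truncation order $J\ge1$.

### The class of polynomials

Fix finitely many real numbers $a_m,b_m,e_m$ and $\beta_m>0$ such that each $\ell_m(\tau)=a_m+b_m\tau$ is positive on $(0,1)$. Put
$$P_n(z)=\sum_{k=0}^nF_n(k)z^k,\qquad F_n(t)=\prod_m\left(\frac{\Gamma(a_mn+b_mt+\beta_m)}{n^{a_mn+b_mt}}\right)^{e_m}.$$
The powers of $n$ only rescale $P_n$ and $z$. They cancel for products of binomial coefficients.

On $\mathcal D=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$ define, with principal branches,
$$g=\sum_me_m(\ell_m\log\ell_m-\ell_m),\qquad h=-g'=-\sum_me_mb_m\log\ell_m,$$
$$\alpha_n=\prod_m(2\pi)^{e_m/2}(n\ell_m)^{e_m(\beta_m-1/2)}.$$
Stirling's series gives
$$F_n(n\tau)\sim\alpha_n(\tau)e^{ng(\tau)}\sum_{j\ge0}s_j(\tau)n^{-j}.\tag{2.1}$$
Here $s_0=1$, and $s_j$ is a homogeneous polynomial of degree $j$ in the $1/\ell_m$.

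Let $I=\{m:a_m=0\}$, and set
$$p=-\sum_{m\in I}e_mb_m,\qquad \nu=\tfrac12+\sum_{m\in I}e_m(\beta_m-\tfrac12),\qquad \omega=\prod_{m\notin I}a_m^{e_mb_m}.$$
Near $0$ we have
$$g(\tau)=g(0)+p(\tau-\tau\log\tau)-\kappa\tau+\psi(\tau),\tag{2.2}$$
where $\kappa$ is a real constant and $\psi(\tau)=O(\tau^2)$ is holomorphic. We also have the factorization
$$F_n(t)=F_n(0)\,(\omega n^p)^t\,\mathcal E(t)\,\Pi_n(t),\tag{2.3}$$
where
$$\mathcal E(t)=\prod_{m\in I}\left(\frac{\Gamma(b_mt+\beta_m)}{\Gamma(\beta_m)}\right)^{e_m},\qquad \Pi_n(t)=\prod_{m\notin I}\left(\frac{\Gamma(a_mn+b_mt+\beta_m)}{\Gamma(a_mn+\beta_m)(a_mn)^{b_mt}}\right)^{e_m}.$$

The *reversed* polynomial $z^nP_n(1/z)$ has the same form, with $\ell_m(1-\tau)$ in place of $\ell_m(\tau)$. We mark its data with a tilde and write $q=\tilde p$. From now on we assume:

**(H1)** For some $Y>0$, we have $\operatorname{Im}h>\pi$ at every non-real boundary point of the rectangle $\mathcal R=[0,1]+i[0,Y]$.

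Since $\operatorname{Im}h(iy)\to p\pi/2$ as $y\downarrow0$, this forces $p\ge2$, and likewise $q\ge2$. In the borderline case we also assume:

**(H2)** If $p=2$, then $\mathcal E(t)=\Gamma(\beta)/(\Gamma(t+1)\Gamma(t+\beta))$ for some $\beta>0$. If $q=2$, then $\tilde{\mathcal E}$ has this form.

Both hypotheses are invariant under reversal, because $\tilde h(\tau)=-h(1-\tau)$.

### The expansions

Write $z=e^w$ and $w=\xi+i\eta$. Lemma 6 shows that $h:(0,1)\to\mathbb R$ is bijective. It also shows that the inverse $T$ extends holomorphically to a strip $\Sigma=\{|\eta|\le\pi+\delta\}$, for a small fixed $\delta>0$. On $\Sigma$ put
$$V(w)=g(T(w))+wT(w),\qquad G_n(w)=\sqrt{2\pi nT'(w)}\;\alpha_n(T(w))\,e^{nV(w)}.$$
We choose branches so that $G_n>0$ and $\log G_n$ is real on $\mathbb R$. Note that $V'=T$.

Define
$$A_j(\tau)=\frac1{\alpha_n(\tau)}\sum_{l=0}^j\frac1{l!\,(2h'(\tau))^l}\,\frac{d^{2l}}{dy^{2l}}\Big[\alpha_n(y)s_{j-l}(y)H(y,\tau)^{-l-1/2}\Big]_{y=\tau},\tag{2.4}$$
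where
$$H(y,\tau)=\frac{2}{h'(\tau)(y-\tau)^2}\int_\tau^y(h(u)-h(\tau))\,du.$$
The $A_j$ are rational functions independent of $n$, and $A_0=1$. Finally let
$$S_J(w)=\sum_{j<J}\frac{A_j(T(w))}{n^j},\qquad \Lambda=n\min\big(|z|^{1/p},|z|^{-1/q}\big).$$

**Theorem 1.** *We have $A_j(T(w))n^{-j}=O(\Lambda^{-j})$ on $\Sigma$. Uniformly for $\xi\in\mathbb R$ and $0\le\eta\le\pi$, as $\Lambda\to\infty$,*
$$P_n(e^w)=G_n(w)S_J(w)+\mathbf 1_{\{\eta\ge\pi-\delta\}}\,G_n(w-2\pi i)S_J(w-2\pi i)+O\big(|G_n(w)|\Lambda^{-J}\big).$$

The lower half-plane follows by conjugation. The second term is $O(|G_n(w)|e^{-c(\pi-\eta)\Lambda})$.

For the region near $z=0$, put
$$E(\zeta)=\sum_{k\ge0}\mathcal E(k)\zeta^k,\qquad \zeta=\omega n^pz,\qquad \lambda=n(e^{-\kappa}|z|)^{1/p},\qquad \mathcal N=(1+\lambda)^\nu e^{p\lambda\cos(\eta/p)},$$
where $|\eta|\le\pi$. The function $E$ is entire. Define polynomials $Q_j$ by $\Pi_n(t)\sim\sum_jQ_j(t)n^{-j}$ for fixed $t$. Then $Q_0=1$ and $\deg Q_j\le2j$.

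**Theorem 2.** *We have $Q_j(\zeta\partial_\zeta)E(\zeta)=O((1+\lambda)^{2j}\mathcal N)$. Uniformly for all $z$ with $\lambda\le\sqrt n$,*
$$\frac{P_n(z)}{P_n(0)}=\sum_{j<J}\frac{Q_j(\zeta\partial_\zeta)E(\zeta)}{n^j}+O\left(\frac{(1+\lambda)^{2J}}{n^J}\,\mathcal N\right).$$

Reversal gives the corresponding expansion at $\infty$. For $1\le\lambda\le\sqrt n$ we have $|G_n|\asymp P_n(0)\mathcal N$, by (3.2) below. Using Theorem 1 for $\Lambda\ge n^{1/3}$ and Theorem 2 otherwise, we therefore approximate $P_n$ on **all of $\mathbb C$** with error $O(n^{-J/3})$ relative to its envelope.

### The zeros

Order the zeros $z_{n,1},\dots,z_{n,n}$ of $P_n$ by increasing modulus. Put
$$k_*=\min(k,n+1-k),\qquad \Theta_n(x)=\operatorname{Im}\log G_n(\log x+i\pi).$$

**Theorem 3.**

(i) *There is a constant $K$ such that $z_{n,k}=-x_{n,k}$ is negative and simple whenever $k_*>K$. Uniformly in $n$, as $k_*\to\infty$,*
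$$\Theta_n(x_{n,k})+\arg S_J(\log x_{n,k}+i\pi)=(k-\tfrac12)\pi+O(k_*^{-J}).$$

(ii) *Uniformly for $x>0$,*
$$\#\{k:|z_{n,k}|\le x\}=\frac n\pi\operatorname{Im}V(\log x+i\pi)+O(1).$$

(iii) *Suppose that $E$ and $\tilde E$ have only real simple zeros. Then all zeros of $P_n$ are negative and simple for large $n$. Write the zeros of $E$ as $-\omega e^\kappa\lambda_k^p$, with $0<\lambda_1<\lambda_2<\cdots$. Put*
$$\varepsilon_k=p\lambda_k\sin\frac\pi p+\frac{\nu\pi}p-(k-\tfrac12)\pi,$$
*and define $\tilde\varepsilon_k$ likewise. Then, uniformly for $1\le k\le n$,*
$$\Theta_n(x_{n,k})=(k-\tfrac12)\pi+\varepsilon_k-\tilde\varepsilon_{n+1-k}+O(1/n).$$

### Applications

**Corollary 4.** *For real $r_0\ge2$ and $r_1,\dots,r_d\ge0$, all conclusions of Theorems 1–3 hold for (1.1), with*
$$p=r_0+\dots+r_d,\qquad q=r_0,\qquad E=\mathcal L_p,\qquad\tilde E=\mathcal L_q.$$
*In particular, (1.1) has only simple negative zeros for large $n$.*

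"Large $n$" cannot be dropped. For $n=2$, $r_0=2$, $r_3=13$ and all other exponents zero, (1.1) equals $1+4\cdot5^{13}z+28^{13}z^2$, which has non-real zeros.

The bound $r_0\ge2$ cannot be lowered. For $d=0$ and $1<r_0<2$, the number of non-real zeros tends to infinity [5, Theorem 1.1]. We do not treat $r_0<2$.

**Corollary 5.** *For $B_n$, Theorem 1 holds with $\Lambda=n\min(|z|^{1/4},|z|^{-1/2})$, $\tau=T(w)=(1+e^{-w/2})^{-1/2}$, and*
$$G_n=\frac{(1-\tau^2)^{1/2}}{2(2\pi n\tau)^{3/2}}\left(\frac{1+\tau}{1-\tau}\right)^{2n+1},\qquad A_1(\tau)=\frac{5-4\tau^2+3\tau^4}{32\tau(1-\tau^2)}-\frac34.$$
*The leading terms in Theorem 2 are $\mathcal L_4(n^4z)$ at $0$ and $\mathcal L_2(n^2/(4z))$ at $\infty$.*

*Let $-y_k$ be the $k$-th zero of $\mathcal L_4={}_0F_3(;1,1,1;\cdot)$, and let $j_k$ be the $k$-th positive zero of the Bessel function $J_0$. Then, uniformly for $1\le k\le n$, the number $x=x_{n,k}$ satisfies*
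$$(2n+1)\arccos\big(\sqrt{1+x}-\sqrt x\big)+\tfrac14\arctan\sqrt x=2\sqrt2\,y_k^{1/4}-j_{n+1-k}+(n-k+\tfrac34)\pi+O(1/n).$$

The function $G_n$ is Neuschel's main term. His Theorems 4.1 and 4.2 thus follow from the case $J=1$ with $z$ fixed. At $z=1$ we get $A_1=(15\sqrt2-48)/64$, the known first correction for the Apéry numbers.

## 3. The saddle point

**Lemma 6.** *For $|\eta|\le\pi$, the equation $h(\tau)=w$ has exactly one solution $T(w)$ in $(0,1)+i(-Y,Y)$, and it is simple. Moreover, $h'>0$ on $(0,1)$, and $\operatorname{Im}T(w)>0$ for $0<\eta\le\pi$.*

*For small $\delta>0$, $T$ extends to a holomorphic map $\Sigma\to\mathcal D$, and*
$$n|T'|\asymp\Lambda,\qquad n\operatorname{Im}T(\xi+i\pi)\asymp\Lambda,\qquad(\log G_n)'=nT+O(1).\tag{3.1}$$

*Proof.* Remove small discs about $0$ and $1$ from $(0,1)+i(-Y,Y)$. The boundary of the remaining region consists of a right arc, an upper part, a left arc and a lower part. By (2.2), its reversal, and (H1), the function $h-w$ maps these pieces into the open right, upper, left and lower half-planes respectively. Its winding number is therefore $1$, which proves the first assertion.

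The function $h$ maps $(0,1)$ onto $\mathbb R$, running from $-\infty$ to $+\infty$. Hence $h'>0$ there, and $T(w)$ is real exactly when $w$ is. The sign of $\operatorname{Im}T$ follows by connectedness.

As $\xi\to-\infty$ we have $T(w)\to0$, since $\operatorname{Re}h$ is bounded below away from $0$. Put $\sigma=e^{(w-\kappa)/p}$. By (2.2), $\sigma=Te^{-\psi'(T)/p}$. So $T=\sigma+O(\sigma^2)$ is a holomorphic function of $\sigma$ near $0$. This gives the extension and (3.1) near $\xi=-\infty$.

Reversal gives them near $\xi=+\infty$, because
$$\tilde T(w)=1-T(-w),\qquad \tilde G_n(w)=e^{nw}G_n(-w).$$
For bounded $\xi$, use the inverse function theorem and compactness. ∎

We record two consequences. First, for small $|\sigma|=\lambda/n$, integrating $V'=T$ and applying Stirling's formula to $P_n(0)$ gives
$$G_n(w)=d_nP_n(0)\,(n\sigma)^\nu\exp\{pn\sigma+n\sigma^2f_1(\sigma)+\sigma f_2(\sigma)\}.\tag{3.2}$$
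Here $f_1,f_2$ are holomorphic near $0$ and independent of $n$. The constants $d_n>0$ tend to a limit $d_\infty>0$.

Second, let $w=\xi+i(\pi-s)$ with $0\le s\le\delta$. Integrating (3.1) in $s$ gives
$$\frac{G_n(w-2\pi i)}{G_n(w)}=e^{-2i\Theta_n(e^\xi)-Z},\qquad Z=2ns\operatorname{Im}T(\xi+i\pi)+O(s^2\Lambda+s).\tag{3.3}$$
We fix $\delta$ so small that, for large $\Lambda$,
$$\operatorname{Re}Z\ge cs\Lambda,\qquad|\operatorname{Im}Z|\le\operatorname{Re}Z.\tag{3.4}$$

**Lemma 7.** *Let $0<\eta\le\pi$ and $U(\tau)=\operatorname{Re}(g(\tau)+w\tau)$. Then $U(0)$ and $U(1)$ are less than $U(T(w))$. For every small $\epsilon>0$ there is a polygonal path from $\epsilon$ to $1-\epsilon$ such that:*

- *it lies in the interior of $\mathcal R$ except at its endpoints, where it is vertical;*
- *it passes once through $T(w)$, in the direction of steepest descent;*
- *$U<U(T(w))$ at all its other points.*

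*Proof.* The function $U$ is continuous on $\mathcal R$, and harmonic and nonconstant inside. Its vertical derivative is $\operatorname{Im}h-\eta$. This is negative on $(0,1)$ and, by (H1), positive at every non-real boundary point. So the only possible local minima of $U$ relative to $\mathcal R$ are $0$ and $1$.

Let $W=\{\tau\in\mathcal R:U(\tau)<U(T(w))\}$. Minimizing $U$ over the closure of a component of $W$ gives a local minimum in that component. Hence every component contains $0$ or $1$.

Near the simple saddle point $T(w)$, the set $W$ consists of two valleys. Suppose they lay in one component. Then some Jordan curve in $W\cup\{T(w)\}$ would cross the saddle from one valley to the other. It would enclose points near $T(w)$ where $U>U(T(w))$, contradicting the maximum principle.

Thus one valley is connected to $0$ in $W$, and the other to $1$. Since $W$ is relatively open in $\mathcal R$, the path can be chosen as stated. ∎

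## 4. Proof of Theorem 1

### Step 1: localization

The set $\{\xi+i\eta:-\infty\le\xi\le\infty,\ 0\le\eta\le\pi\}$ is compact. It therefore suffices to prove the theorem for finite $w$ in a neighbourhood of each of its points $w_0=\xi_0+i\eta_0$. By reversal and conjugation, we may assume $\xi_0\ne+\infty$. There are two cases.

- In the *bulk case* $\xi_0\in\mathbb R$, put $\rho=1$.
- In the *edge case* $\xi_0=-\infty$, put $\rho=e^{(\xi-\kappa)/p}=\lambda/n$.

In both cases $L:=n\rho\asymp\Lambda$. Define
$$\phi_w(u)=\frac{g(\rho u)-g(0)}\rho+wu,\qquad f(t)=\frac{F_n(t)e^{wt}}{\alpha_n(\rho/2)e^{ng(0)}}.$$
In the edge case, (2.2) gives
$$\phi_w(u)=p(u-u\log u)+i\eta u+\psi(\rho u)/\rho.$$
This extends continuously to $\xi=-\infty$, where the last term vanishes.

By Stirling's series,
$$f(Lu)\sim e^{L\phi_w(u)}\,\frac{\alpha_n(\rho u)}{\alpha_n(\rho/2)}\sum_{j\ge0}\rho^js_j(\rho u)L^{-j}.\tag{4.1}$$
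This holds uniformly for $w$ near $w_0$ and $u$ in a compact subset of $\mathcal D$ (bulk case) or of $\mathbb C\setminus(-\infty,0]$ (edge case). Indeed, $|n\ell_m(\rho u)|\ge cL$ there, with argument bounded away from $\pm\pi$. The ratio of the $\alpha_n$ and each $\rho^js_j(\rho u)$ are uniformly bounded on such sets.

The saddle point of $\phi_w$ is $u_w=T(w)/\rho$, which equals $e^{i\eta/p}$ at $\xi=-\infty$. Put
$$M(w)=\operatorname{Re}\phi_w(u_w),\qquad M=M(w_0),\qquad w_1=\xi_0+i\pi.$$
Since $\partial_\eta M(w)=-\operatorname{Im}u_w$, we have $M(w_1)<M$ if $\eta_0<\pi$.

Call a quantity *negligible* if it is $O(e^{L(M-c)})$ uniformly for $w$ near $w_0$. After division by $\alpha_n(\rho/2)e^{ng(0)}$, the function $|G_n(w)|$ has order $L^{1/2}e^{LM(w)}$. So, after shrinking the neighbourhood, negligible quantities are absorbed by the error term of the theorem.

### Step 2: contours

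We construct piecewise smooth paths $\gamma$ and $\gamma_+$, with common real endpoints $u_0<u_1$, that have the following properties.

**(a)** The path $\gamma$ passes once through $u_{w_0}$, along a segment on which $\operatorname{Re}\phi_{w_0}$ has negative second derivative. At all other points of $\gamma$, $\operatorname{Re}\phi_{w_0}<M$.

**(b)** The path $\gamma_+$ lies in the open upper half-plane, except at its endpoints, where it meets $\mathbb R$ transversally. If $\eta_0=\pi$, then $\gamma_+=\gamma$. If $\eta_0<\pi$, then $\operatorname{Re}\phi_{w_1}<M$ on $\gamma_+$.

*Bulk case.* Take $u_0=\epsilon$ and $u_1=1-\epsilon$. Let $\gamma$ and $\gamma_+$ be the paths of Lemma 7 for $w_0$ and $w_1$. If $\eta_0=0$, take instead $\gamma=[u_0,u_1]$, on which $\phi_{w_0}''=-h'<0$. For small $\epsilon$ we also have $\operatorname{Re}\phi_{w_0}<M$ on $[0,u_0]\cup[u_1,1]$.

*Edge case.* Here $M=p\cos(\eta_0/p)\ge0$. At $\xi=-\infty$,
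$$\operatorname{Re}\phi_w(re^{i\vartheta})=r\big[p(1-\log r)\cos\vartheta+(p\vartheta-\eta)\sin\vartheta\big].\tag{4.2}$$

Suppose first that $M>0$. Take $u_0=\epsilon$ and $u_1=3$, where $\epsilon$ is small and $p\epsilon(1-\log\epsilon)<M$. Let $\gamma_\eta$ run along $|u|=\epsilon$ to the ray $\arg u=\eta/p$, along this ray to $|u|=3$, and along this circle to $3$. By (4.2), the values of $\operatorname{Re}\phi_{-\infty+i\eta}$ on $\gamma_\eta$ are:

- less than $M$ on the small arc;
- equal to $p\cos(\eta/p)\,r(1-\log r)$ on the ray;
- at most $0$ on the large arc.

So $\gamma=\gamma_{\eta_0}$ and $\gamma_+=\gamma_\pi$ satisfy (a) and (b). Also $\operatorname{Re}\phi_{w_0}<M$ on $[0,u_0]$.

There remains the *exceptional case* $M=0$, that is, $p=2$ and $\eta_0=\pi$. Take $u_0=-1$ and $u_1=3$. Let $\gamma=\gamma_+$ follow the line $u=i+s(1+i)$ from $-1$, through the saddle point $i$, to $|u|=3$, and then follow this circle to $3$. On the line,
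$$\frac{d^2}{ds^2}\operatorname{Re}\phi_{w_0}=-\frac{4\operatorname{Im}u}{|u|^2}<0\qquad(s>-1).$$
On the arc, (4.2) is negative. So (a) and (b) hold.

In this case (H2) and (2.3) show that $f$ is holomorphic in $|t|\le4L$ and vanishes at the negative integers there. The reflection formula and Stirling's formula give
$$|1/\Gamma(t+\beta)|\le C|t|^C|e^{t-t\log t}|\qquad(|t|\ge1,\ 0\le\arg t\le\pi).$$
Hence the bound $|f(Lu)|\le CL^Ce^{L\operatorname{Re}\phi_w(u)}$ remains valid near $u=-1$ in the closed upper half-plane.

### Step 3: tails

For real $s\ge0$ we have $\Gamma(s+\beta)\asymp(1+s)^{\beta-1/2}s^se^{-s}$. The ratio $(1+a_mn+b_mk)/(1+a_mn)$ and its reciprocal are at most $1+|b_m|k$. Therefore
$$\frac{F_n(k)|z|^k}{F_n(0)}\le C(1+k)^Ce^{L\operatorname{Re}\phi_w(k/L)}\qquad(0\le k\le n).\tag{4.3}$$
Similarly, $f(0)\le CL^C$.

In the edge case, $\operatorname{Re}\phi_w$ is concave on $[0,1/\rho]$ and vanishes at $0$. It is at most $-c$ at $u=2.9>e$. Thus
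$$F_n(k)|z|^k/F_n(0)\le Ce^{-ck}\qquad(2.9\lambda\le k\le n).\tag{4.4}$$

Choose $t_0,t_1\in\mathbb Z+\frac12$ within distance $1$ of $Lu_0,Lu_1$. By (4.3), (4.4) and Step 2, the sum $\sum_{k=0}^nf(k)$ differs negligibly from $\sum_{t_0<k<t_1}f(k)$.

### Step 4: summation by residues

Modify $L\gamma_+$ within a bounded distance of its endpoints, so that it runs from $t_0$ to $t_1$ and stays at distance at least $1/2$ from $\mathbb Z$. Call the result $\mathcal C_+$, and call its mirror image $\mathcal C_-$. The residue theorem gives
$$\sum_{t_0<k<t_1}f(k)=\int_{\mathcal C_+}\frac{f(t)\,dt}{1-e^{2\pi it}}+\int_{\mathcal C_-}\frac{f(t)e^{-2\pi it}\,dt}{1-e^{-2\pi it}}=:I_+(w)+I_-(w).$$
The denominators are bounded away from zero.

Suppose $\eta_0<\pi$. For $u\in\gamma_+$, both $\operatorname{Re}\phi_{w_0+2\pi i}(u)$ and $\operatorname{Re}\phi_{w_0-2\pi i}(\bar u)$ are at most $\operatorname{Re}\phi_{w_1}(u)<M$. Hence $I_-$ and $I_+-\int_{\mathcal C_+}f$ are negligible. By Cauchy's theorem, $\int_{\mathcal C_+}f$ differs negligibly from $\int_{L\gamma}f$.

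Suppose $\eta_0=\pi$. Near the saddle point, the denominator in $I_+$ is $1+O(e^{-cL})$. The rest of the path contributes negligibly. So $I_+$ again differs negligibly from $\int_{L\gamma}f$. This holds for $\eta$ on both sides of $\pi$, and
$$I_-(w)=\overline{I_+(\bar w+2\pi i)}.\tag{4.5}$$

### Step 5: the saddle contribution

By (a), up to negligible terms only a short segment of $\gamma$ around $u_{w_0}$ contributes to $\int_{L\gamma}f$. Translate this segment by $u_w-u_{w_0}$. The two connecting pieces contribute negligibly. On the new segment,
$$\operatorname{Re}(\phi_w(u)-\phi_w(u_w))\le-c|u-u_w|^2.$$

The local coordinate $y$ defined by $y^2=\phi_w(u_w)-\phi_w(u)$ is biholomorphic on a disc whose radius is independent of $w$. The amplitudes in (4.1) are uniformly bounded on this disc. Taylor expansion in $y$ and termwise integration therefore give an expansion in powers of $1/L$, with bounded coefficients and with remainders uniform in $w$.

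For fixed $w$, this is the ordinary saddle point expansion of $n\int F_n(n\tau)e^{nw\tau}d\tau$ at $T(w)$. Its coefficients are (2.4), by Lagrange inversion; this is Perron's formula [9]. Thus
$$\alpha_n(\rho/2)e^{ng(0)}\int_{L\gamma}f=\pm G_n(w)\big(S_J(w)+O(L^{-J})\big),$$
with a sign that is constant near $w_0$.

The bounded coefficients are $\rho^jA_j(T(w))$. So $A_j$ has a pole of order at most $j$ at $0$, and by reversal also at $1$. It has no pole in $T(\Sigma)$. This proves $A_j(T(w))n^{-j}=O(\Lambda^{-j})$ on $\Sigma$.

If $\eta_0=\pi$, then (4.5) supplies the second term of the theorem, with the same sign. If $\eta_0<\pi$, that term is absent or exponentially small by (3.3) and (3.4).

Finally, at a finite $w$ with $0\le\eta<\pi$, the sign equals $\lim_nP_n(e^w)/G_n(w)$. It is locally constant on this connected set and positive for $\eta=0$. So it is always $+$. ∎

## 5. Proof of Theorem 2

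For $|t|\le cn$, Stirling's series gives
$$\log\Pi_n(t)=n\psi(t/n)+\sum_{j<J}n^{-j}\psi_j(t/n)+O(n^{-J}),$$
where the $\psi_j$ are holomorphic near $0$ and vanish at $0$. Expand in powers of $t/n$ and exponentiate. This shows that $\deg Q_j\le2j$ and that
$$R(t):=\Pi_n(t)-\sum_{j<J}Q_j(t)n^{-j}=O\big((1+|t|)^{2J}n^{-J}\big)\qquad(|t|\le4\sqrt n).\tag{5.1}$$
Set $\Pi_n(k)=0$ for integers $k>n$. By (2.3), the error in Theorem 2 is exactly $\sum_{k\ge0}\mathcal E(k)R(k)\zeta^k$.

Let $\lambda_0\le\lambda\le\sqrt n$, where $\lambda_0$ is a large constant. For $k\ge2.9\lambda$, the bound (4.4) and its limit as $n\to\infty$ show that $\mathcal E(k)\Pi_n(k)|\zeta|^k$ and $\mathcal E(k)|\zeta|^k$ are $O(e^{-ck})$. Use (5.1) for $k\le\sqrt n$, and use $1\le(k^2/n)^J$ for $k>\sqrt n$. We obtain
$$\sum_{k\ge2.9\lambda}\mathcal E(k)|R(k)||\zeta|^k=O(n^{-J}e^{-c\lambda}).\tag{5.2}$$

For the remaining terms, apply the edge case of Section 4 to $\mathcal E(t)\zeta^tR(t)$ in place of $f(t)$. By Stirling's formula, $\mathcal E(\lambda u)\zeta^{\lambda u}$ is $\lambda^{\nu-1/2}e^{\lambda\phi_{-\infty+i\eta}(u)}$ times a locally bounded amplitude. The factor $R$ is holomorphic and $O(\lambda^{2J}n^{-J})$ on $|t|\le4\lambda$. So Steps 2–4 apply with the same contours.

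In Step 5, estimate by absolute values. Each saddle segment then contributes
$$O\big(\lambda^{2J}n^{-J}\cdot\lambda^{\nu-1/2}\cdot\lambda^{1/2}e^{p\lambda\cos(\eta/p)}\big).$$
Together with (5.2), this is the asserted bound.

For $\lambda\le\lambda_0$, bound $\sum_k\mathcal E(k)|R(k)||\zeta|^k$ by its value at $\lambda=\lambda_0$. That value is $O(n^{-J})$ by (5.1) and (5.2).

The same argument with $Q_j$ in place of $R$ bounds $Q_j(\zeta\partial_\zeta)E$. ∎

## 6. Proof of Theorem 3

### Parts (i) and (ii)

The function $\operatorname{Im}V(\xi+i\pi)$ has derivative $\operatorname{Im}T(\xi+i\pi)$ and increases from $0$ to $\pi$. The argument of $G_ne^{-nV}$ is bounded on $\Sigma$. Together with (3.1), this gives
$$\Theta_n(e^\xi)=n\operatorname{Im}V(\xi+i\pi)+O(1).\tag{6.1}$$
On the interval where $\Lambda\ge\Lambda_0$, with $\Lambda_0$ a large constant, it also gives
$$\frac{d}{d\xi}\Theta_n(e^\xi)\asymp\Lambda\asymp\min(\Theta_n,\,n\pi-\Theta_n).$$
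At the left end of this interval $\Theta_n=O(1)$, and at the right end $\Theta_n=n\pi+O(1)$. So there is a constant $K$ such that, for $K\le k\le n-K$, the interval contains a unique $X_k=e^\xi$ with $\Theta_n(X_k)=k\pi$.

We claim that $P_n$ has exactly $k$ zeros in $|z|<X_k$ and none on $|z|=X_k$. Consider $w=\log X_k+i\eta$ with $0\le\eta\le\pi$. Theorem 1 and (3.3) give
$$P_n(e^w)/G_n(w)=1+\mathbf 1_{\{\eta\ge\pi-\delta\}}e^{-Z}+O(1/\Lambda).$$
By (3.4), $\operatorname{Re}e^{-Z}\ge-e^{-\pi/2}$. So the quotient has positive real part. It is real at $\eta=0$ and at $\eta=\pi$. Hence $\arg P_n$ increases by exactly $\Theta_n(X_k)=k\pi$ along the upper semicircle. The claim follows by symmetry and the argument principle.

For $K<k\le n-K$, the annulus $X_{k-1}<|z|<X_k$ therefore contains exactly one zero, namely $z_{n,k}$. This zero is simple, real by conjugation symmetry, and negative because the coefficients are positive. In this annulus $\Lambda\asymp k_*$.

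On the negative axis, Theorem 1 reads
$$P_n(-x)=2|G_n|\left\{\operatorname{Re}\big(e^{i\Theta_n(x)}S_J\big)+O(\Lambda^{-J})\right\},\qquad S_J=1+O(1/\Lambda).\tag{6.2}$$
Since $(k-1)\pi<\Theta_n(x_{n,k})<k\pi$, this proves (i). Part (ii) follows from the claim, (6.1) and monotonicity.

### Part (iii)

For $K\le k\le cn$, the circle $|z|=X_k$ has $\lambda\asymp k$. Thus, for each fixed $k$, the first $k$ zeros stay bounded in the variable $\zeta$. By Theorem 2, $P_n/P_n(0)\to E$ locally uniformly in $\zeta$.

By Hurwitz's theorem, $E$ has infinitely many zeros. They are negative, because they are real and $E$ has positive coefficients. Moreover, $\omega n^pz_{n,k}$ tends to the $k$-th of them. Since this limit is a simple real zero, $z_{n,k}$ is simple and negative for large $n$. Together with reversal and (i), this proves the first assertion.

Let $\lambda_{n,k}$ be the value of $\lambda$ at $z_{n,k}$, and put
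$$\varepsilon_{n,k}=\Theta_n(x_{n,k})-(k-\tfrac12)\pi,\qquad \Theta_\infty(\lambda)=p\lambda\sin\frac\pi p+\frac{\nu\pi}p.$$
By (3.2), for $\lambda\le cn$,
$$\Theta_n=\Theta_\infty(\lambda)+\frac{\lambda^2}n\chi_1(\lambda/n)+\frac\lambda n\chi_2(\lambda/n),\tag{6.3}$$
where $\chi_1,\chi_2$ are real analytic near $0$. Hence $\varepsilon_{n,k}\to\varepsilon_k$ for fixed $k$.

By (i), $\varepsilon_{n,k}=O(1/k_*)$, and so $\varepsilon_k=O(1/k)$. The same holds after reversal, and $\tilde\varepsilon_{n,n+1-k}=-\varepsilon_{n,k}$. It therefore suffices to prove, for a small fixed $c$, that
$$\varepsilon_{n,k}-\varepsilon_k=O(1/n)\qquad(1\le k\le cn).\tag{6.4}$$
Put $\Delta=\lambda_{n,k}-\lambda_k$. By (6.3),
$$\varepsilon_{n,k}-\varepsilon_k=p\Delta\sin(\pi/p)+O(k^2/n).\tag{6.5}$$

*First estimate.* We show that
$$\varepsilon_{n,k}-\varepsilon_k=O(n^{-1}+k^{-4}).\tag{6.6}$$
This is trivial for bounded $k$, so let $k$ be large. Put
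$$A_j^0=\lim_{\tau\to0}\tau^jA_j(\tau),\qquad D(\lambda)=\arg\sum_{j<4}A_j^0(\lambda e^{i\pi/p})^{-j}.$$
Then $D'(\lambda)=O(\lambda^{-2})$. Since $A_j(T)=\sigma^{-j}(A_j^0+O(\sigma))$ and $A_0=1$, we have $\arg S_4=D(\lambda)+O(1/n)$ on the negative axis.

Part (i) and its limit as $n\to\infty$ now give
$$\varepsilon_{n,k}=-D(\lambda_{n,k})+O(n^{-1}+k^{-4}),\qquad\varepsilon_k=-D(\lambda_k)+O(k^{-4}).$$
Subtracting and using (6.5), we get
$$|\varepsilon_{n,k}-\varepsilon_k|\le Ck^{-2}|\varepsilon_{n,k}-\varepsilon_k|+O(n^{-1}+k^{-4}).$$
This proves (6.6), and hence (6.4) for $n\le k^4$.

*Second estimate.* Let $n\ge k^4$. As $n\to\infty$, we have $\Delta\to0$ uniformly in this range. This follows from (6.5) and (6.6) for large $k$, and from Hurwitz's theorem for bounded $k$.

Put $\zeta=-\omega e^\kappa(\lambda_k+s)^p$, where $s$ is complex and $|s|\le\lambda_1/2$. On this disc,
$$\mathcal N\asymp N_k:=\lambda_k^\nu e^{p\lambda_k\cos(\pi/p)}.$$
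Theorem 2 with $J=2$ gives
$$\frac{P_n(z)}{P_n(0)N_k}=U_k(s)+\frac{W_k(s)}n+O(k^4/n^2).\tag{6.7}$$
Here $U_k=E(\zeta)/N_k=O(1)$ and $W_k=O(k^2)$ are holomorphic and independent of $n$.

Letting $n\to\infty$ in (6.2) and using (3.2), we find for large real $\lambda$ that
$$E(-\omega e^\kappa\lambda^p)=2d_\infty\lambda^\nu e^{p\lambda\cos(\pi/p)}\big(\cos\Theta_\infty(\lambda)+O(1/\lambda)\big).$$
Hence, as $k\to\infty$,
$$(-1)^kU_k(s)\to2d_\infty e^{ps\cos(\pi/p)}\sin\big(ps\sin(\pi/p)\big).$$
This holds for real $s$, and so locally uniformly in the disc by Vitali's theorem. Since the zeros of $E$ are simple, it follows that $|U_k'(0)|\ge c$ for all $k$.

Evaluate (6.7) at the zero $s=\Delta$, using $U_k(0)=0$ and Cauchy's estimates. We get first $\Delta=O(k^2/n)$, and then
$$\Delta=-\frac{W_k(0)}{nU_k'(0)}+O(k^4/n^2).$$
Substitute this in (6.3). There are numbers $\mu_k$, independent of $n$, and a constant $n_0$ such that
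$$\varepsilon_{n,k}-\varepsilon_k=\frac{\mu_k}n+O(k^4/n^2)\qquad\text{for all }n\ge\max(k^4,n_0).$$
Taking $n=\max(k^4,n_0)$ and comparing with (6.6) shows that $\mu_k=O(1)$. This proves (6.4) in the remaining range. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 4.** For (1.1),
$$h(\tau)=r_0\log\frac\tau{1-\tau}+\sum_{j=1}^dr_jh_j(\tau),$$
where
$$h_j(\tau)=\log\tau+(j-1)\log(1+(j-1)\tau)-j\log(1+j\tau).$$
The function $\operatorname{Im}h_j$ is bounded and harmonic in the first quadrant, and it vanishes on the positive real axis. On the imaginary axis,
$$\operatorname{Im}h_j(iy)=\frac\pi2+(j-1)\arctan((j-1)y)-j\arctan(jy).$$
This tends to $0$ as $y\to\infty$. It is decreasing, because $b^2/(1+b^2y^2)$ increases with $b\ge0$. So it is positive. By the minimum principle for bounded harmonic functions, $\operatorname{Im}h_j\ge0$ in the quadrant.

At every non-real boundary point of the unit square we have $|\tau|^2>\operatorname{Re}\tau$, that is, $\arg\frac\tau{1-\tau}>\frac\pi2$. Since $r_0\ge2$, (H1) holds with $Y=1$.

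Next, $\mathcal E(t)=\Gamma(t+1)^{-p}$ and $\tilde{\mathcal E}(t)=\Gamma(t+1)^{-q}$. So (H2) holds, $E=\mathcal L_p$, and $\tilde E=\mathcal L_q$.

For Theorem 3(iii), and only there, we use [5, Theorem 1.2(1)]: *for real $\gamma\ge2$, the function $\mathcal L_\gamma$ has infinitely many zeros, all simple and negative.* ∎

**Proof of Corollary 5.** For $B_n$ we have
$$e^{h}=\frac{\tau^4}{(1-\tau^2)^2},\qquad v:=\frac1{h'}=\frac{\tau(1-\tau^2)}4,\qquad V=2\log\frac{1+\tau}{1-\tau},$$
$$\alpha_n=\frac{1+\tau}{(1-\tau)(2\pi n\tau)^2},\qquad s_1=-\frac1{3\tau(1-\tau^2)}.$$
These give $T$ and $G_n$. For $j=1$, formula (2.4) becomes
$$A_1=s_1+\frac{(v\alpha_n')'}{2\alpha_n}+\frac{v''}8-\frac{v'^2}{24v}.$$
The second term equals $\frac1{2\tau(1-\tau^2)}-\frac34$, and the stated value of $A_1$ follows.

Put $\tau=\tanh\chi$. Then $z=\sinh^4\chi$ and
$$G_n=\frac{e^{(4n+2)\chi}(\cosh\chi)^{1/2}}{2(2\pi n\sinh\chi)^{3/2}}.$$
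At $z=xe^{i\pi}$ we have $\sinh^2\chi=i\sqrt x$ and $\cosh2\chi=1+2i\sqrt x$. Hence $\cos(2\operatorname{Im}\chi)=\sqrt{1+x}-\sqrt x$, and
$$\Theta_n(x)=(2n+1)\arccos\big(\sqrt{1+x}-\sqrt x\big)+\tfrac14\arctan\sqrt x-\tfrac{3\pi}8.$$

The data at the two ends are
$$(p,\nu,\omega,e^\kappa)=(4,-\tfrac32,1,1),\qquad(q,\tilde\nu,\tilde\omega,e^{\tilde\kappa})=(2,-\tfrac12,\tfrac14,4).$$
Since $\mathcal L_2(-\lambda^2)=J_0(2\lambda)$, we obtain
$$\varepsilon_k=2\sqrt2\,y_k^{1/4}-(k-\tfrac18)\pi,\qquad\tilde\varepsilon_k=j_k-(k-\tfrac14)\pi.$$
Theorem 3(iii) now gives the formula for the zeros. ∎
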